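\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{{\rm e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Spin domain creation below the spin healing length, with optimal resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finest spin domain structure that a spin-independent optical potential can create and hold in a quasi-one-dimensional antiferromagnetic spin-1 condensate. For potential depth $V_0$, peak density $\bar n$ and spin interaction constant $c_2$, the smallest mean size of energetically stable alternating domains is
$\hbar(2mV_0)^{-1/2}[\Lambda+\frac32(\pi^2\Lambda)^{1/3}+O(\ln\Lambda)]$, where $\Lambda=\ln(V_0/c_2\bar n)$ is large. Its ratio to the spin healing length tends to zero as $V_0$ grows. The optimum is reached in a square-wave lattice. Weak offsets of the wells make any prescribed sequence of domains the ground state, and the sequence survives for all times after the offsets are switched off. No static potential of the same depth does better. The results are proved for the three-component Gross-Pitaevskii model in any nonzero homogeneous magnetic field.
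\end{abstract}

\maketitle

\section{Introduction}

Spinor Bose-Einstein condensates~\cite{Ho} are magnetic fluids whose density can be shaped with light. Their spin domains were first observed in sodium under a magnetic field gradient~\cite{Stenger}, and were found to have metastable arrangements that decay by tunneling~\cite{Tunneling}. An antiferromagnetic condensate also separates into domains in a homogeneous field. This was predicted in Refs.~\cite{PS,Trap}, established mathematically in the limit of thin walls~\cite{Chern}, and observed in Ref.~\cite{Jimenez}.

To use domains as a memory, one has to choose their arrangement, make them small, and keep them in place. \'Swis\l{}ocki and Matuszewski~\cite{SM} showed that a spin-independent potential is enough to choose an arrangement. They start from the ground state in a double well or a lattice and slowly remove the barriers. In their simulations, performed in a sufficiently strong magnetic field, the resulting domains last for seconds. They identified the spin healing length $\xi_s$ as the resolution limit of this method.

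Later work has approached small domains in two ways. Shaped Raman beams can imprint arbitrary spin profiles~\cite{Zou}, but they act on the internal state, and the imprinted profile is in general not stationary. A lattice can also be used. Simulations of binary mixtures show spontaneously formed domains that shrink as the lattice deepens~\cite{Shrestha}, and discrete models have stable domain walls~\cite{Kevrekidis}. To our knowledge, it has remained unknown how fine a prescribed, stable pattern can be for a given optical depth.

In this paper we answer this question. We give a method that writes an arbitrary sequence of domains, each much smaller than $\xi_s$, and stores it for an unlimited time. We then prove that its resolution is optimal among all static potentials of the same depth, including the first correction to the leading term. Unlike in Ref.~\cite{SM}, a lattice stays on during storage. It is the same lattice for every pattern, and our lower bound shows that a deep potential is necessary for stable domains much smaller than $\xi_s$.

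Several of our tools are familiar. Selecting the spin phase through the local density is the idea of Refs.~\cite{Trap,SM}. Building stable states from weakly coupled wells follows the anticontinuum approach~\cite{MacKay} and the construction of local minimizers in Ref.~\cite{KS}. We factor out a positive ground state as in Ref.~\cite{LM}. Ashbaugh and Svirsky~\cite{AS} proved that a square wave minimizes the lowest bandwidth among bounded periodic potentials, which is a linear counterpart of our optimal lattice. Our bound concerns nonlinear spinor states and does not assume a periodic potential.

Section~\ref{Sec_model} describes the model and states the resolution law. Section~\ref{Sec_creation} presents the method of domain creation and proves that it works. Section~\ref{Sec_limits} derives the matching lower bound and discusses limitations. We conclude in Section~\ref{Sec_conclusions}.

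\section{Model}\label{Sec_model}

We use the quasi-one-dimensional mean-field model of Ref.~\cite{SM}, on a ring. The energy of the spinor $\psi=(\psi_+,\psi_0,\psi_-)$ is
\begin{equation}
H=\int dz\left[\frac{\hbar^2}{2m}|\psi'|^2+Vn+\frac{c_0}{2}n^2+\frac{c_2}{2}|{\bf F}|^2+q(n_++n_-)\right].
\end{equation}
Here $n_s=|\psi_s|^2$, $n=\sum_s n_s$, and ${\bf F}=\psi^\dagger\hat{\bf F}\psi$ is the spin density, so that
\begin{equation}
F_z=n_+-n_-,\qquad F_x+iF_y=\sqrt2\,(\psi_+^*\psi_0+\psi_0^*\psi_-).
\end{equation}
We assume $0<c_2\le c_0$, as in sodium, and a quadratic Zeeman shift $q>0$. For bounded $V$, the Gross-Pitaevskii equations $i\hbar\,\partial_t\psi_s=\delta H/\delta\psi_s^*$ have global solutions that are continuous in the energy space $H^1$. They conserve $H$, $N=\int n\,dz$ and $M=\int F_z\,dz$~\cite{Cazenave}. We call a state \emph{stable} if it is a local minimizer of $H$ in $H^1$ at fixed $N$ and $M$.

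Let $x=(n_++n_-)/n$ be the local fraction of atoms with $m_f=\pm1$, with $x=1/2$ where $n=0$. Fix a density scale $\bar n$, and let $\sigma=(\sigma_1,\dots,\sigma_K)$ be a sequence of zeros and ones. We say that $\psi$ \emph{displays $\sigma$ with impurity $\epsilon$} if $n\le\bar n$ everywhere and there are points $z_1<\dots<z_K$ around the ring with
\begin{equation}
n(z_j)\ge \bar n/2,\qquad |x(z_j)-\sigma_j|\le\epsilon .
\end{equation}
We write the length of the ring as $K\ell$ and call $\ell$ the pitch.

For even $K$, define $\ell_{\min}$ as the infimum of the pitch over all potentials with $0\le V\le V_0$ and all stable states that display $0101\dots01$ with impurity $1/10$. Put
\begin{equation}
\kappa_0=\frac{\sqrt{2mV_0}}{\hbar},\qquad \Lambda=\ln\frac{V_0}{c_2\bar n},\qquad
\LL(\Lambda)=\Lambda+\frac32(\pi^2\Lambda)^{1/3}.
\end{equation}
Theorems~\ref{T1} and~\ref{T2} below give the resolution law
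\begin{equation}\label{law}
\LL(\Lambda)-C\ln\Lambda\;\le\;\kappa_0\,\ell_{\min}\;\le\;\LL(\Lambda)+C\qquad(\Lambda\ge\Lambda_0).
\end{equation}
Throughout, $C$, $c$, $A_0$ and $\Lambda_0$ are positive constants that depend only on $c_0/c_2$ and $q/c_2\bar n$. In particular they do not depend on $K$. The values of $C$ and $c$ may change from line to line. In terms of $\xi_s=2\pi\hbar/\sqrt{2mc_2\bar n}$, Eq.~(\ref{law}) reads
\begin{equation}
\frac{\ell_{\min}}{\xi_s}=\frac1{2\pi}\sqrt{\frac{c_2\bar n}{V_0}}\,\big[\LL(\Lambda)+O(\ln\Lambda)\big].
\end{equation}

All proofs use units in which $\hbar=m=\bar n=c_2=1$. Then $c_0\ge1$ and $V_0=\ee^\Lambda$.

\section{Spin domain creation}\label{Sec_creation}

The method has two steps. The condensate is first prepared in the ground state of a lattice in which selected cells are slightly raised. These cells become magnetized, and the others fill with $m_f=0$ atoms. The offsets are then switched off.

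\begin{theorem}\label{T1}
Let $\Lambda\ge\Lambda_0$ and $A_0\le A\le\Lambda/2$. There are a square-wave lattice $V_{\rm lat}$ of period
\begin{equation}\label{pitch}
\ell\le[\LL(\Lambda)+2A]/\kappa_0
\end{equation}
and an offset $0<\delta\le C\ee^{-A/2}c_2\bar n$ with the following properties. For any $K\ge2$ and any $\sigma\in\{0,1\}^K$, let $V_\sigma=V_{\rm lat}+2\delta\sigma_j$ in the $j$th cell. Both potentials take values in $[0,V_0]$, and:

(a) For suitable $N$ and $M$, every ground state in $V_\sigma$ displays $\sigma$ with impurity $C\ee^{-A}$.

(b) The lattice $V_{\rm lat}$ has a stable state that displays $\sigma$ with impurity $C\ee^{-A}$. Every solution that starts close enough to this state satisfies the same bound at all times.

(c) Let $K\le\ee^{A-A_0}$, and switch suddenly from $V_\sigma$ to $V_{\rm lat}$. Each ground state in (a) then evolves into a state that displays $\sigma$ with impurity $CK\ee^{-A}$ at all later times.
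\end{theorem}

The points $z_j$ are the well centers. Taking $A$ to be a large constant in (b) gives the upper bound in Eq.~(\ref{law}) for every $K$. The sudden switch in (c) requires an additional pitch of only $2\ln K/\kappa_0$, within the stated range of $A$.

\subsection{The lattice}

Set
\begin{equation}
\kappa_1^2=2(V_0-1),\qquad \theta=(\pi/\Lambda)^{1/3},\qquad k=\theta\kappa_1,\qquad \kappa=\kappa_1\sqrt{1-\theta^2}.
\end{equation}
The lattice consists of barriers of height $V_0-1$ and width $b=(\Lambda+A)/\kappa$, separated by wells where $V_{\rm lat}=0$. The well width $w<\pi/k$ is fixed by
\begin{equation}
k\tan(kw/2)=\kappa\tanh(\kappa b/2).
\end{equation}
The period $\ell=w+b$ obeys
\begin{equation}
\kappa_1\ell\le\pi/\theta+(\Lambda+A)(1+\theta^2/2+\theta^4)=\LL(\Lambda)+A+o(A).
\end{equation}
Since $\kappa_0/\kappa_1=1+O(\ee^{-\Lambda})$, this gives Eq.~(\ref{pitch}). Note that $\ell\to0$ as $\Lambda\to\infty$.

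Let $z_j=j\ell$ be the well centers, and let cell $j$ be $|z-z_j|\le\ell/2$. The equation $-g''/2+V_{\rm lat}\,g=k^2g/2$ has a positive periodic solution. It equals $\cos k(z-z_j)$ in well $j$, and
\begin{equation}
g=\cos(kw/2)\,\frac{\cosh\kappa(z-z_j-\ell/2)}{\cosh(\kappa b/2)}
\end{equation}
in the following barrier. Thus $g(z_j)=1$, and $g$ decreases symmetrically from the center of each cell to its edges. Define
\begin{equation}
I=\int_{\rm cell}g^2dz,\qquad \beta=\frac1I\int_{\rm cell}g^4dz,\qquad Z=\int_{z_j}^{z_{j+1}}\frac{dz}{g^2}.
\end{equation}
As $\Lambda\to\infty$ we have $kw\to\pi$, while a barrier contributes only $O(1/\kappa)=o(w)$ to the first two integrals. Hence $I\sim w/2$ and $\beta\to3/4$. For large $\Lambda$ we therefore have $I\ge1/\kappa_0$ and $1/2\le\beta\le1$. Integration over the barrier alone gives $Z\ge\sinh(\kappa b)/\kappa$. Consequently
\begin{equation}\label{small}
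\frac{\ell^3}{I}+\frac1{IZ}\le C\Lambda^3\ee^{-\Lambda}+C\ee^{-A}\le C\ee^{-A}.
\end{equation}

\subsection{Two phases in a single well}

For a constant spinor $a$, let $Q(a)=(c_0|a|^4+|{\bf F}(a)|^2)/2$ and
\begin{equation}
P(a)=\beta Q(a)+a^\dagger(q\hat F_z^2-p\hat F_z-\nu)a .
\end{equation}
We choose $\nu$ and $p$ so that an unmagnetized and a magnetized phase coexist. Put
\begin{align}
\rho_0&=\frac9{10},&
\rho_1&=\max\Big\{\rho_0-\frac q{\beta c_0},\ \rho_0\sqrt{\frac{c_0}{c_0+1}}\Big\},&
D&=\rho_0-\rho_1,\\
y_1&=\sqrt{c_0(\rho_0^2-\rho_1^2)},&
\tau&=q-\beta c_0D,&
\nu&=\beta c_0\rho_0,\qquad p=\beta y_1+\tau .
\end{align}
These definitions imply $D\ge c$, $\rho_1>0.63$, $0<y_1\le\rho_1$, $\tau\ge0$ and $\tau(\rho_1-y_1)=0$. The two phases are
\begin{equation}
\chi_0=(0,\sqrt{\rho_0},0),\qquad
\chi_1=\Big(\sqrt{(\rho_1+y_1)/2},\,0,\,\sqrt{(\rho_1-y_1)/2}\Big).
\end{equation}
Both have $P=P_*\equiv-\beta c_0\rho_0^2/2$. For $q\ge c_2\bar n/2$ the phase $\chi_1$ contains only $m_f=+1$ atoms. In weak fields it is a magnetized mixture of $m_f=\pm1$ atoms.

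\begin{lemma}\label{L1}
For every spinor $a$, with density $n$ and fraction $x$,
\begin{equation}\label{X}
X(a)\equiv P(a)-P_*\ge\frac{\beta c_0}2\left[(n-\rho_0+xD)^2+D^2x(1-x)\right].
\end{equation}
\end{lemma}

\begin{proof}
If $n_++n_->0$, then
\begin{equation}
F_x^2+F_y^2\ge2n_0(|a_+|-|a_-|)^2=\frac{2n_0F_z^2}{(|a_+|+|a_-|)^2}\ge\frac{n_0F_z^2}{n_++n_-}.
\end{equation}
Thus $|{\bf F}|^2\ge xy^2$, where $F_z=xy$ and $|y|\le n$. If $n_++n_-=0$, the same holds with $y=0$. Inserting this bound in $P$ and completing squares gives
\begin{equation}
X\ge(1-x)\frac{\beta c_0}2(n-\rho_0)^2
+x\left[\frac{\beta c_0}2(n-\rho_1)^2+\frac\beta2(y-y_1)^2+\tau(n-y)\right].
\end{equation}
The last two terms in the bracket are nonnegative. The remaining terms equal the right side of Eq.~(\ref{X}).
\end{proof}

In particular, for $\sigma_j\in\{0,1\}$,
\begin{equation}\label{near}
|x-\sigma_j|\le\tfrac12\quad\Longrightarrow\quad |x-\sigma_j|\le CX,\qquad |n-\rho_{\sigma_j}|\le C\sqrt X .
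\end{equation}

\subsection{Coupling between the wells}

Let $v(z)$ take a constant value $v_j\in[-1,1]$ in cell $j$. In the potential $V_{\rm lat}+v$, define the conserved quantity
\begin{equation}
\G_v=H-(k^2/2+\nu)N-pM.
\end{equation}
Write $\psi=gu$ and $a_j=\psi(z_j)=u(z_j)$. Integration by parts gives
\begin{equation}
\G_v=\int dz\left[\tfrac12g^2|u'|^2+f(\psi)\right],\qquad
f(\psi)=Q(\psi)+\psi^\dagger(q\hat F_z^2-p\hat F_z-\nu+v)\psi .
\end{equation}
The integral of $f(ga)$ over either half of cell $j$ is $IP_j(a)/2$, where $P_j(a)=P(a)+v_j|a|^2$. We call $[z_j,z_{j+1}]$ bond $j$, and denote by $T_j$ the integral of $\frac12g^2|u'|^2$ over it.

\begin{lemma}\label{L2}
There are a constant $R\ge1$ and a number $\lambda=C\ee^{-A}$ with the following properties. Let $\G$ and $T$ be the contributions of one half of cell $j$ to $\G_v$ and to $\frac12\int g^2|u'|^2dz$.

(i) If $|a_j|\le R$, then $\G\ge\frac I2[P_j(a_j)-\lambda]+T/2$.

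(ii) If $|a_j|>R$, then $\G\ge I/2$.

(iii) If $|\psi|\le R$ on the half cell, then $\G\le\frac I2[P_j(a_j)+\lambda/2]+2T$.

(iv) Any values with $|a_j|,|a_{j+1}|\le R$ can be joined across bond $j$ so that the bond contributes at most $\frac I2[P_j(a_j)+P_{j+1}(a_{j+1})]+I\lambda$ to $\G_v$.
\end{lemma}

\begin{proof}
On the half cell put $r=\psi-ga_j$. Because $g$ decreases away from $z_j$,
\begin{equation}\label{r}
|r(z)|\le\Big|\int_{z_j}^z g|u'|\,dz'\Big|\le\sqrt{\ell T}.
\end{equation}

We begin with (ii), which fixes $R$. Let $C_1$ bound the norm of the matrix in the quadratic part of $f$, and put $\gamma=8C_1+4$. We have $Q(\psi)\ge\gamma g^2|\psi|^2-\gamma^2g^4/2c_0$ and
$g^2|a_j|^2/2-|r|^2\le|\psi|^2\le2g^2|a_j|^2+2|r|^2$. Hence
\begin{equation}
f(\psi)\ge(\gamma g^4/2-2C_1g^2)|a_j|^2-\gamma^2g^4/2c_0-C|r|^2 .
\end{equation}
Integrating and using $\beta\ge1/2$ gives $\G\ge\frac I2(|a_j|^2-\gamma^2/2)+(1-C\ell^2)T$. As $\ell$ is small, (ii) holds with $R^2=1+\gamma^2/2$.

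The function $f$ is locally Lipschitz and bounded below. Therefore $f(\psi)\ge f(ga_j)-C|r|$ whenever $|a_j|\le R$, for arbitrary $r$. If $|\psi|\le R$ on the half cell, then also $f(\psi)\le f(ga_j)+C|r|$. By Eq.~(\ref{r}), the integrated error is at most $C\ell\sqrt{\ell T}\le T/2+C\ell^3$. With Eq.~(\ref{small}), this proves (i) and (iii).

For (iv), take $u=a_j+(a_{j+1}-a_j)Z^{-1}\int_{z_j}^zg^{-2}dz'$. Then $|\psi|\le R$ and $T_j\le2R^2/Z\le I\lambda/4$, after enlarging the constant in $\lambda$. Now apply (iii) to both halves of the bond.
\end{proof}

Suppose that $|a_i|\le R$ for all $i$. Replace one value $a_j$ by $\chi_{\sigma_j}$, and use (iv) on the two adjacent bonds. By (i), the resulting state $\tilde\psi$ satisfies
\begin{equation}\label{replace}
\frac{\G_v[\psi]-\G_v[\tilde\psi]}{I}\ge P_j(a_j)-P_j(\chi_{\sigma_j})+\frac{T_{j-1}+T_j}{2I}-4\lambda .
\end{equation}
This comparison is local, so its error does not grow with $K$.

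\subsection{Writing and storing a pattern}

We now prove Theorem~\ref{T1}. We take $A_0$ so large that $\lambda$ is small, and write $x_j=x(z_j)$.

\emph{Part (b).} Set $v=0$. Let $S_\sigma$ be the set of states with $|a_j|\le R$ and $|x_j-\sigma_j|\le1/2$ for all $j$. This set is weakly closed in $H^1$, since point values are weakly continuous. The functional $\G_0$ is coercive and weakly lower semicontinuous, so it attains its minimum $\G_\sigma^{\min}$ on $S_\sigma$.

Consider any $\psi\in S_\sigma$, and write $\G_0[\psi]=\G_\sigma^{\min}+IE$. The comparison state $\tilde\psi$ also belongs to $S_\sigma$, so Eq.~(\ref{replace}) gives
\begin{equation}\label{trap}
X(a_j)+\frac{T_{j-1}+T_j}{2I}\le E+4\lambda\qquad\text{for every }j.
\end{equation}
Suppose $E\le c$, with $c$ small. By Eq.~(\ref{near}), $|x_j-\sigma_j|\le C(E+\lambda)<1/2$ and $1/2\le|a_j|^2\le0.95$. By Eq.~(\ref{r}), $|r|\le C\ell$, so $n\le1$ everywhere. Thus $\psi$ lies in the interior of $S_\sigma$ and displays $\sigma$ with impurity $C(E+\lambda)$.

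For $E=0$, this shows that the minimizer is a local minimizer of $\G_0$ without constraints. It is therefore stable. Next, $E$ is conserved and the evolution is continuous in $H^1$. A solution that starts in $S_\sigma$ with $E\le c$ can never reach the boundary of $S_\sigma$. It displays $\sigma$ with impurity $C(E+\lambda)$ at all times. States close enough to the minimizer have $E\le\lambda$, which proves (b).

\emph{Part (a).} Take $\delta=\sqrt\lambda$ and $v_j=(2\sigma_j-1)\delta$. Then $V_\sigma=V_{\rm lat}+v+\delta$ takes values in $[0,V_0]$. Let $\psi$ be a global minimizer of $\G_v$. It is a ground state in $V_\sigma$ for its own $N$ and $M$. Every other ground state with these $N$ and $M$ also minimizes $\G_v$, so it suffices to study such minimizers.

First, $|a_j|\le R$ for all $j$. Otherwise, replace all larger values by $\chi_0$, and use Lemma~\ref{L2}(iv) on the adjacent bonds. Since $P_j(\chi_0)<0$, parts (i) and (ii) show that each modified bond loses at least $I(1-3\lambda)/2>0$. This contradicts minimality.

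Equation~(\ref{replace}) now applies, and its left side is not positive. With $\Delta_j=|a_j|^2-\rho_0+x_jD$, we have
\begin{equation}
P_j(a_j)-P_j(\chi_{\sigma_j})=X(a_j)+v_j\Delta_j+\delta D|x_j-\sigma_j| .
\end{equation}
Lemma~\ref{L1} gives $|v_j\Delta_j|\le X(a_j)/2+\delta^2/\beta c_0$. Therefore
\begin{equation}\label{write}
\tfrac12X(a_j)+\sqrt\lambda\,D\,|x_j-\sigma_j|+\frac{T_{j-1}+T_j}{2I}\le6\lambda .
\end{equation}
For small $\lambda$ this forces $|x_j-\sigma_j|<1/2$, so $\psi\in S_\sigma$. As in part (b), the bounds on $X(a_j)$ and $T_j$ show that $\psi$ displays $\sigma$ with impurity $C\lambda$.

\emph{Part (c).} Apply Lemma~\ref{L2}(iii) with $v=0$ to the same state. By Eq.~(\ref{write}), $\G_0[\psi]\le KI(P_*+C\lambda)$. Lemma~\ref{L2}(i) gives $\G_\sigma^{\min}\ge KI(P_*-\lambda)$. After the switch the state thus lies in $S_\sigma$, with $E\le CK\lambda$. If $K\le\ee^{A-A_0}$ and $A_0$ is large, then $E\le c$, and the argument of part (b) applies at all later times. \qed

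The stored pattern is protected by an energy barrier $cI$, which is a fixed fraction of the spin interaction energy scale of one well. Tunneling between domains is fully included in this argument.

\section{Limits of resolution}\label{Sec_limits}

We now show that no other potential gives finer stable domains. The potential below need not be periodic, and the points $z_j$ need not be equally spaced.

\begin{theorem}\label{T2}
Let $V$ be a bounded potential on a ring of length $K\ell$, with $K$ even. Let $\psi$ be a stable state that displays $0101\dots01$ with impurity $1/10$.

(a) Put $U=(2c_0+3c_2)\bar n$, $W=V+c_0n$ and $\hbar\tilde\kappa=\sqrt{2m(\sup W-\inf W)}$. Then
\begin{equation}\label{general}
\ell\,\frac{\sinh\tilde\kappa\ell}{\tilde\kappa}\ge\frac{\hbar^2}{5mU}.
\end{equation}
If each component of $\psi$ is real up to a constant phase, one may take $U=3c_2\bar n$.

(b) If $0\le V\le V_0$ and $\Lambda\ge\Lambda_0$, then $\kappa_0\ell\ge\LL(\Lambda)-C\ln\Lambda$.
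\end{theorem}

For a flat $W$, the left side of Eq.~(\ref{general}) is understood as $\ell^2$. More generally, as long as $V_0/c_2\bar n$ stays bounded, Eq.~(\ref{general}) gives $\ell\ge c\,\xi_s$. The healing-length scale found in Ref.~\cite{SM} is thus the correct limit for shallow potentials.

\subsection{Stability limits the energy of the spin texture}

In this section $g>0$ denotes the ground state of $h=-\frac12\partial_z^2+W$, and $\varepsilon_0$ is its eigenvalue. We again write $\psi=gu$ and $T_j=\frac12\int_{z_j}^{z_{j+1}}g^2|u'|^2dz$. Indices and coordinates are extended periodically.

\begin{lemma}\label{L3}
Under the assumptions of Theorem~\ref{T2}, $\sum_jT_j\le UK\ell$.
\end{lemma}

\begin{proof}
Both $\psi_0$ and $(\psi_+,\psi_-)$ are nonzero, so the constraints on $N$ and $M$ have independent gradients. There are thus Lagrange multipliers $\mu$ and $p$ such that
\begin{equation}\label{EL}
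h\psi_s+({\bf F}\cdot\hat{\bf F}\psi)_s=\mu_s\psi_s,\qquad \mu_s=\mu+sp-s^2q,\qquad s=0,\pm1 .
\end{equation}
Moreover, the second variation of $H-\mu N-pM$,
\begin{equation}\label{hess}
\sum_s\langle\eta_s,(h-\mu_s)\eta_s\rangle+\int dz\left[2c_0({\rm Re}\,\psi^\dagger\eta)^2+2|{\rm Re}\,\psi^\dagger\hat{\bf F}\eta|^2+{\bf F}\cdot\eta^\dagger\hat{\bf F}\eta\right],
\end{equation}
is nonnegative for every $\eta$ that preserves $N$ and $M$ to first order.

Let $\eta$ have the single nonzero component $\eta_s=\ee^{i\alpha}g$. Choose the constant $\alpha$ so that ${\rm Re}\int\psi_s^*\eta_s\,dz=0$. This satisfies both constraints. The integrand in Eq.~(\ref{hess}) is at most $(2c_0+3)n|\eta|^2\le U|\eta|^2$. If $\psi_s$ is real up to a constant phase, $\alpha$ can be chosen so that the $c_0$ term vanishes pointwise. In either case we obtain $\mu_s\le\varepsilon_0+U$ for all $s$.

Multiplying Eq.~(\ref{EL}) by $\psi_s^*$, summing and integrating gives
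\begin{equation}
\sum_jT_j=\langle\psi,(h-\varepsilon_0)\psi\rangle=\sum_s(\mu_s-\varepsilon_0)\int n_s\,dz-\int|{\bf F}|^2dz\le UN .
\end{equation}
Finally, $N\le K\ell$ because $n\le1$.
\end{proof}

\subsection{The cost of a domain wall}

At neighboring points $z_j$ and $z_{j+1}$, one value of $x$ is at most $0.1$ and the other is at least $0.9$. The normalized spinors therefore have an overlap of at most $2\sqrt{0.09}=0.6$. Using $n(z_j)\ge1/2$, we find
\begin{equation}\label{contrast}
g(z_j)g(z_{j+1})\,|u(z_{j+1})-u(z_j)|^2\ge0.8\,|\psi(z_j)||\psi(z_{j+1})|\ge0.4 .
\end{equation}

The function $\phi(z)=g(z_j)g(z)\int_{z_j}^zg^{-2}dz'$ is nonnegative for $z\ge z_j$. It satisfies $\phi(z_j)=0$, $\phi'(z_j)=1$ and $\phi''=2(W-\varepsilon_0)\phi\le\tilde\kappa^2\phi$, since $\varepsilon_0\ge\inf W$. Variation of constants gives $\phi(z_{j+1})\le\sinh(\tilde\kappa\ell_j)/\tilde\kappa$, where $\ell_j=z_{j+1}-z_j$. By the Cauchy-Schwarz inequality and Eq.~(\ref{contrast}),
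\begin{equation}
T_j\ge\frac{|u(z_{j+1})-u(z_j)|^2}{2\int_{z_j}^{z_{j+1}}g^{-2}dz}\ge\frac{\tilde\kappa}{5\sinh\tilde\kappa\ell_j}.
\end{equation}
The right side is convex in $\ell_j$, and the mean of the $\ell_j$ is $\ell$. Summing over $j$ and applying Lemma~\ref{L3} proves Theorem~\ref{T2}(a).

\subsection{The optimal well width}

The second term in $\LL$ comes from a competition. Wide wells occupy space, while narrow wells raise $\varepsilon_0$ and make the barriers more transparent. We now show that every potential faces this competition.

We may assume $\kappa_0\ell\le2\Lambda$, since otherwise part (b) is immediate. Then
\begin{equation}\label{Ul}
U\ell^2\le C\Lambda^2\ee^{-\Lambda}.
\end{equation}
Redefine $\kappa_1^2=2(V_0+2c_0)$, $k^2=2\varepsilon_0$, $\kappa^2=\kappa_1^2-k^2$ and $\theta=k/\kappa_1$. Both $k$ and $\kappa$ are positive, because $0<\varepsilon_0\le V_0+c_0$.

\emph{Step 1: decay of $g$.} The logarithmic derivative $\omega=g'/g$ obeys
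\begin{equation}
-k^2-\omega^2\le\omega'\le\kappa^2-\omega^2 .
\end{equation}
It is periodic, and it is strictly decreasing wherever $|\omega|>\kappa$. Considering its maximum and minimum shows that $|\omega|\le\kappa$. If $g'(z_*)=0$, the first inequality also gives $\omega(z_*+s)\ge-k\tan ks$ for $0\le ks<\pi/2$. The same argument applies to the left of $z_*$. Integrating these bounds, we get $g(z_*\pm s)\ge g(z_*)\Gamma(s)$, with the decreasing function
\begin{equation}\label{Gamma}
\Gamma(s)=\begin{cases}\cos ks,&0\le s\le s_*,\\ \theta\,\ee^{-\kappa(s-s_*)},&s\ge s_*,\end{cases}
\qquad s_*=\frac1k\arctan\frac\kappa k\ge\frac\pi{2k}-\frac1\kappa .
\end{equation}

\emph{Step 2: moving the points to critical points of $g$.} Call bond $j$ regular if $T_j\le\Lambda U\ell$ and $\ell_j\le\Lambda\ell$. By Lemma~\ref{L3} and $\sum_j\ell_j=K\ell$, at most $2K/\Lambda$ bonds are not regular.

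Suppose that both bonds adjacent to $z_j$ are regular. Move from $z_j$ in the direction of increasing $g$, and stop at the first critical point $z_j^*$. If $g'(z_j)=0$, set $z_j^*=z_j$. Along this path $g\ge g(z_j)$. As long as the path remains in an adjacent bond $i$,
\begin{equation}
g(z_j)|u(z)-u(z_j)|\le\sqrt{2\ell_iT_i}\le\sqrt{2U}\,\Lambda\ell=o(1),
\end{equation}
by Eq.~(\ref{Ul}). Since $g(z_j)|u(z_j)|\ge1/\sqrt2$, the relative change of $u$ is $o(1)$. So is the change of $x$. The path therefore cannot reach $z_{j\pm1}$, nor meet a path that starts there. It follows that the points $z_j^*$ keep their order. Also $n(z_j^*)\ge[1-o(1)]\,n(z_j)\ge1/3$.

\emph{Step 3: distance between the new points.} Call $j$ good if bonds $j-1$, $j$ and $j+1$ are regular. At least $(1-6/\Lambda)K$ indices are good. The corresponding intervals $[z_j^*,z_{j+1}^*]$ do not overlap.

Take one such interval. Its length $d$ is at most $3\Lambda\ell$, and the integral of $g^2|u'|^2$ over it is at most $6\Lambda U\ell$. The normalized spinors at its ends have overlap at most $0.6+o(1)\le0.8$. If $g_*$ is the smaller of the two end values of $g$, then
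\begin{equation}
g_*|u(z_{j+1}^*)-u(z_j^*)|\ge0.6\,g_*\max\{|u(z_j^*)|,|u(z_{j+1}^*)|\}\ge0.6/\sqrt3 .
\end{equation}
By Step 1, $g\ge g_*\Gamma(d/2)$ on the whole interval. The Cauchy-Schwarz inequality gives $6\Lambda U\ell\ge0.12\,\Gamma(d/2)^2/d$. With Eq.~(\ref{Ul}), we conclude that
\begin{equation}\label{Gsmall}
\Gamma(d/2)^2\le C\Lambda^4\ee^{-\Lambda}.
\end{equation}

Suppose first that $\theta<\Lambda^{-2}$. Then $s_*>\pi/4k$ and $\Gamma(\pi/4k)^2=1/2$. Equation~(\ref{Gsmall}) forces $d>\pi/2k$, so $\kappa_1d>\pi\Lambda^2/2>\LL(\Lambda)$.

If $\theta\ge\Lambda^{-2}$, then $\Gamma(s_*)^2\ge\Lambda^{-4}$, and Eq.~(\ref{Gsmall}) forces $d/2>s_*$. Equations~(\ref{Gamma}) and~(\ref{Gsmall}) give $d\ge\pi/k+\Lambda'/\kappa$, with $\Lambda'=\Lambda-8\ln\Lambda-C$. Hence
\begin{equation}
\kappa_1d\ge\frac\pi\theta+\frac{\Lambda'}{\sqrt{1-\theta^2}}
\ge\Lambda'+\frac\pi{2\theta}+\frac\pi{2\theta}+\frac{\Lambda'\theta^2}2\ge\LL(\Lambda').
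\end{equation}
The last step is the inequality of arithmetic and geometric means. It is an equality at $\theta^3=\pi/\Lambda'$, which explains the choice of lattice in Section~\ref{Sec_creation}.

Adding the lengths of the good intervals gives $\kappa_1\ell\ge(1-6/\Lambda)\LL(\Lambda')$. Since $\kappa_1/\kappa_0=1+O(\ee^{-\Lambda})$, this proves Theorem~\ref{T2}(b), and with it Eq.~(\ref{law}). \qed

\subsection{Practical limitations}

To indicate the scales involved, take sodium with $c_2\bar n=2\pi\hbar\times7\,$Hz, so that $\xi_s\approx35\,\mu$m. Let $V_0=3.3\times10^{-30}\,$J, the barrier height used in Ref.~\cite{SM}. Then $\Lambda\approx6.6$, $1/\kappa_0\approx0.21\,\mu$m, and $\LL(\Lambda)/\kappa_0\approx2.6\,\mu$m. This number only evaluates the two leading terms. We have not computed the constants in Eq.~(\ref{law}), so it is not a proved value of $\ell_{\min}$ at this depth. The constants in Theorem~\ref{T1} also deteriorate when $c_2/c_0$ or $q/c_2\bar n$ is small.

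As in Ref.~\cite{SM}, we assume that the ground state in the writing potential can be prepared, and we work at the mean-field level. Atom loss, heating and quantum fluctuations are not included. Fluctuations can matter when a well holds few atoms. The finite resolution of the optics, which rounds the square wave, is also neglected.

Finally, Theorem~\ref{T2} concerns local energy minima in static potentials. It does not exclude finer patterns that are transient, long-lived without being local minima, or maintained by a time-dependent drive.

\section{Conclusions}\label{Sec_conclusions}

We have shown that a spin-independent potential can write an arbitrary sequence of spin domains into an antiferromagnetic condensate and hold it for all times. The method works in any nonzero homogeneous magnetic field, and one lattice stores all $2^K$ sequences. The spin healing length limits the size of stable domains only in shallow potentials. In deep potentials the limit is $\hbar(2mV_0)^{-1/2}[\Lambda+\frac32(\pi^2\Lambda)^{1/3}+O(\ln\Lambda)]$. A square-wave lattice attains both leading terms, and no static potential of the same depth improves on either.

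\end{document}
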